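\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\cInd}{\text{\rm c-Ind}}
\newcommand{\hU}{\widehat{U}}
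\newcommand{\hM}{\widehat{M}}
\newcommand{\hE}{\widehat{E}}

\begin{document}

\title[Irreducibility and unipotent homology]{On the irreducibility and the unipotent homology of some non-principal locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orlik has attached locally analytic representations of the $p$-adic group $\GL_{n+1}$ to weight modules of its Lie algebra. We give short proofs of his theorems on exactness, ind-admissibility and irreducibility. The last one was stated for $n=1$ under restrictions on the absolute values of the weight. We obtain it for all $n$ and without these restrictions. His remaining assertion, that the unipotent homology vanishes for cuspidal modules, is false. We exhibit a non-zero class in top degree and show that the Hausdorff Jacquet modules do vanish.
\end{abstract}

\maketitle
\tableofcontents

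\section{Introduction}

Fix a finite extension $L$ of $\Qp$ and an integer $n\geq 1$. Put $G=\GL_{n+1}(L)$ and $G_0=\GL_{n+1}(O_L)$, and let $T_0$ be the group of diagonal matrices in $G_0$. In \cite{O1} Orlik uses weight modules of $\frg={\rm Lie}\,G$ to produce locally analytic representations outside the principal series. For a finitely generated $\frg$-module $M$ with a compatible action of $T_0$, write
$$X(M)=D(G_0)\otimes_{D(\frg,T_0)}M,\qquad \cF(M)=\cInd_{G_0}^G\,X(M)'.$$
Orlik's functor is $\cF^G_\kappa(M,Z,V)=\cF(M(Z)\otimes V')$. Here $M$ lies in the category $\cW_\kappa$ of finitely generated weight modules with weights bounded by $\kappa$, the module $M(Z)$ is its twist by an algebraic representation $Z$ of the parabolic subgroup $P_{(1,n)}$, and $V$ is a smooth representation of $T_0$. Details are recalled in section 4.

There are two main theorems in \cite{O1}, called A and B. \emph{Part} (iv) \emph{of the first one is false}, and we disprove it below. We prove all their other assertions. The following is \cite[Theorem A (i)--(iii)]{O1}.

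\begin{thmA}
(i) $\cF^G_\kappa$ is a contravariant functor of $M$ and of $Z$, and a covariant functor of $V$.

(ii) It is exact in each of the three variables.

(iii) If $V$ is admissible, then $\cF^G_\kappa(M,Z,V)$ is ind-admissible and of compact type.
\end{thmA}

Next let $M^\mu$ be the cuspidal module of degree one attached to a weight $\mu=(\mu_0,\ldots,\mu_n)$ with all $\mu_i\notin\bbZ$. The representation $\overline X_\mu(Z,V)'$ of \cite{O1} is $X(M^\mu(Z)\otimes V')'$, with the action extended to $Z(G)G_0$ by a central character. Let $W$ be the Weyl group.

\begin{thmB}
Let $M$ be a simple $(\frg,T_0)$-module which is cuspidal and is not isomorphic to its twist by any $w\in W\setminus\{1\}$. Then the $G_0$-representation $X(M)'$ is topologically irreducible.

In particular, $\overline X_\mu(Z,V)'$ is topologically irreducible if $Z$ is a character, $V$ is irreducible and $w(\mu)-\mu\notin\bbZ^{n+1}$ for all $w\neq 1$.
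\end{thmB}

Theorem B of \cite{O1} is the second statement for $n=1$, under further conditions such as $|\mu_i|\notin|L|$ and $|\mu_0|\neq|\mu_1|$. The extension to all $n$ is proposed there as a conjecture.

Finally, \cite[Theorem A (iv)]{O1} asserts that $H_i(N,\cF^G_\kappa(M,Z,V))=0$ for all $i$ if $M$ is cuspidal and $N$ is the unipotent radical of a (proper) parabolic subgroup. This is the homological condition in Kohlhaase's definition of supercuspidality \cite{Ko}. We replace it by the following.

\begin{thmC}
Let $N$ be the unipotent radical of a proper parabolic subgroup of $G$.

(i) If $M(Z)$ is cuspidal, then the space of Hausdorff $N$-coinvariants of $\cF^G_\kappa(M,Z,V)$ is zero.

(ii) For every $M^\mu\in\cW_\kappa$ we have $H_{\dim N}(N,\cF^G_\kappa(M^\mu,{\bf 1},{\bf 1}))\neq 0$.
\end{thmC}

Orlik found similar behaviour for Whittaker modules in the sequel \cite{O2}, where it is presented as a difference from the cuspidal case.

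The outline of the proof of Theorem B is that of Orlik and Strauch \cite{OS1,OS2}, which \cite{O1} also follows. One writes a Banach completion of $X(M)$ as a sum of twists of one simple module and then has to tell the twists apart. In \cite{O1} they are shown to be pairwise non-isomorphic. This requires the fine structure of the algebras $D_r(G_0)$, the Bruhat and Iwahori decompositions, and a case-by-case study of a three-term recursion. Our simplification is that it suffices to tell apart twists which lie a \emph{fixed} distance from each other, while the level of the completion tends to infinity. This follows from one growth estimate (Proposition \ref{key}), which also gives Theorem C (i). Exactness reduces to the noetherian property of an integral enveloping algebra and the Hahn--Banach theorem. From \cite{O1} we take only the definitions.

Several ingredients are known. The completed enveloping algebras are those of Ardakov and Wadsley \cite{AW}. Lemma \ref{exact} is the usual argument for their flatness, cf.\ \cite{SS}, and a general exactness theorem was proved by Agrawal and Strauch \cite{AS}. Lemma \ref{weights} is a case of a result of F\'eaux de Lacroix \cite{F}, and it is applied in Lemma \ref{simple} as in \cite{OS1}. The use of the characteristic variety of a weight module goes back to Fernando \cite{Fe}. For a geometric approach to irreducibility in the setting of category $\mathcal O$, see Ardakov and Schmidt \cite{ASch}.

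Section 2 describes $X(M)'$ by functions and by Banach spaces. Section 3 contains the growth estimate. Theorems A, B and C are proved in sections 4, 5 and 6.

\medskip
{\it Notation and conventions:} We fix finite extensions $L\subset K\subset J$. As in \cite{O1}, the weights of $\cW_\kappa$ lie in $K^{n+1}$ and $J$ is the coefficient field. All modules and representations, as well as $U(\frg)$ and the distribution algebras $D(\cdot)$, are taken over $J$. A prime denotes the continuous dual. The algebra $D(\frg,T_0)$ is generated by $\frg$ and $D(T_0)$ inside $D(G_0)$. We write $\frt\subset\frg$ for the diagonal matrices, $\frg_0$ for the matrices with entries in $O_L$, and $E_{ij}$ $(0\leq i,j\leq n)$ for the matrix units. The root lattice is $Q\subset\bbZ^{n+1}$, and $W\subset G_0$ is the group of permutation matrices. Weight modules are finitely generated, as they are in the proofs of \cite{O1}.

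\section{Preliminaries on locally analytic representations}

We use the following facts due to Schneider and Teitelbaum. Let $H$ be a compact locally $L$-analytic group.
\begin{itemize}
\item Spaces of compact type are reflexive. Their closed subspaces and countable direct sums are of compact type \cite[\S1]{ST1}.
\item The space $C^{an}(H,J)$ is of compact type, and the Dirac distributions span a dense subspace of its dual $D(H)$. A locally analytic action of $H$ extends to a separately continuous action of $D(H)$ \cite[\S\S2--3]{ST1}.
\item Closed subrepresentations of $C^{an}(H,J)^r$ are admissible. Morphisms of admissible representations are strict and have closed image \cite[Prop.~6.4]{ST2}.
\end{itemize}
A representation of $G$ is \emph{ind-admissible} if its restriction to $G_0$ is a strict inductive limit of a sequence of admissible representations.

A \emph{$(\frg,T_0)$-module} is a $U(\frg)$-module which is also a union of finite-dimensional locally analytic $T_0$-representations, such that the two actions of $\frt$ agree and $t(xv)=(\Ad(t)x)(tv)$. It is a $D(\frg,T_0)$-module in the usual way. Let $\cM$ be the abelian category of $(\frg,T_0)$-modules which are finitely generated over $U(\frg)$. For $M\in\cM$ put
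$$I(M)=\Hom_{\frg,T_0}\big(M,C^{an}(G_0,J)\big),$$
where $\frg$ and $T_0$ act on functions through right translation. The group $G_0$ acts on $I(M)$ by left translation.

A choice of $r$ generators makes $X(M)$ a quotient of $D(G_0)^r$. By reflexivity $X(M)'$ is the closed subspace of $C^{an}(G_0,J)^r$ which annihilates the relations, that is, the space of $D(\frg,T_0)$-linear maps $M\to C^{an}(G_0,J)$. Since $T_0$ spans a dense subspace of $D(T_0)$, we get
\begin{equation}\label{dual}
X(M)'=I(M),\qquad \langle\delta\otimes v,\phi\rangle=\delta(\phi(v)).
\end{equation}
By the Hahn--Banach theorem every continuous linear form on $I(M)$ is given by an element of $X(M)$.

For $m\geq0$ let $R_m\subset U(\frg)$ be the $O_J$-subalgebra generated by $p^m\frg_0$. It is stable under $\Ad(G_0)$ and $\ad(\frg_0)$. By the Poincar\'e--Birkhoff--Witt theorem it is noetherian, and the ordered monomials in a basis of $p^m\frg_0$ form an $O_J$-basis. If $M$ is a $U(\frg)$-module with generators $v_1,\ldots,v_r$, we set
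$$\Lambda_m=\sum_i R_mv_i,\qquad \|v\|_m=\inf\{|c| : c\in J^\times,\ v\in c\Lambda_m\}.$$
Let $\hM_m$ be the Hausdorff completion of $M$ for this seminorm. Other generators give an equivalent seminorm. For $M=U(\frg)$ with generator $1$ we obtain a Banach algebra $\hU_m$, which acts on every $\hM_m$.

\begin{lemma}\label{exact}
The functor $M\mapsto\hM_m$ takes short exact sequences to strict exact sequences of Banach spaces.
\end{lemma}

\begin{proof}
Let $E\subset M$ be a submodule. As $R_m$ is noetherian, $\Lambda_m\cap E$ is finitely generated. So is the image of $\Lambda_m$ in $M/E$. Hence $0\to E\to M\to M/E\to0$ is a strict exact sequence of seminormed spaces, and completion preserves such sequences.
\end{proof}

Let $H_m=1+p^{m+2}\frg_0=\exp(p^{m+2}\frg_0)$, an open normal subgroup of $G_0$. For $x\in p^{m+2}\frg_0$ the series $\sum x^k/k!$ converges in $\hU_m$. By the Baker--Campbell--Hausdorff formula \cite[Ch.~II, \S8]{Bo} this defines a homomorphism $H_m\to\hU_m^\times$, so $H_m$ acts on $\hM_m$.

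Now let $M\in\cM$, and choose the $v_i$ so that their $O_J$-span is $T_0$-stable. Then $T_0$ preserves $\Lambda_m$ and acts on $\hM_m$ too. For large $m$ the two actions of any $t\in T_0\cap H_m$ agree on the $v_i$, by Taylor's formula. They then agree everywhere, because both are continuous and $\Ad(t)$-semilinear. Thus $H_mT_0$ acts on $\hM_m$, and we can form the induced representation
$$X_m=X_m(M)=\bigoplus_{g\in G_0/H_mT_0}g\otimes\hM_m .$$
This is a locally analytic representation of $G_0$ on a Banach space. Its derivative extends to the action $u(g\otimes v)=g\otimes(\Ad(g^{-1})u)v$ of $\hU_m$. We use the notation $g\otimes(\cdot)$ for this twist of any module. There are $D(G_0)$-linear maps
$$q_m:X(M)\to X_m,\qquad \delta\otimes v\mapsto\delta\cdot(1\otimes v),$$
compatible with the obvious continuous maps $X_m\to X_k$ for $m\geq k$. For $\ell\in X_m'$, the form $\ell\circ q_m$ corresponds under \eqref{dual} to the element $\phi_\ell$ with $\phi_\ell(v)(g)=\ell(g\otimes v)$.

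\begin{lemma}\label{union}
Let $\phi\in I(M)$. For every large $m$ there is an $\ell\in X_m'$ with $\phi=\phi_\ell$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_s$ be a basis of $p^m\frg_0$. As $G_0$ is compact, for large $m$ the Taylor expansions
$$\phi(v_i)\big(g\exp(a_1x_1)\cdots\exp(a_sx_s)\big)=\sum_\beta\frac{a^\beta}{\beta!}\,\phi(x_1^{\beta_1}\cdots x_s^{\beta_s}v_i)(g)$$
hold for all $g\in G_0$, all $i$ and all $a\in O_L^s$. Since $|\beta!|\leq1$, the form $v\mapsto\phi(v)(g)$ is bounded on $\Lambda_m$, and so it extends to $\hM_m$. Letting $g$ run through representatives of $G_0/H_mT_0$, we obtain an $\ell\in X_m'$. The expansions for $a\in p^2O_L^s$ say that $\phi(v_i)=\phi_\ell(v_i)$ on $gH_m$. By $T_0$-equivariance this holds on all of $G_0$. As the $v_i$ generate $M$, we get $\phi=\phi_\ell$.
\end{proof}

\section{Cuspidal Lie algebra representations}

A weight module is a finitely generated $U(\frg)$-module $M=\bigoplus_{\nu\in J^{n+1}}M_\nu$ with finite-dimensional $\frt$-eigenspaces $M_\nu$. It is \emph{cuspidal} if all root vectors $x_\alpha=E_{ij}$, $\alpha=\epsilon_i-\epsilon_j$, $i\neq j$, act bijectively \cite{GS}. In that case $x_\alpha$ and $x_{-\alpha}$ are injective on any submodule, so its weight multiplicities are constant on the cosets of $Q$. Hence $M$ has finite length and its subquotients are cuspidal.

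The basic example is the module $M^\mu$ with $\mu_i\notin\bbZ$ for all $i$. It has a basis of formal monomials $t^\nu=t_0^{\nu_0}\cdots t_n^{\nu_n}$, $\nu\in\mu+Q$, on which $E_{ij}$ acts as $t_i\,\partial/\partial t_j$:
\begin{equation}\label{Mmu}
E_{ij}\,t^\nu=\nu_j\,t^{\nu+\epsilon_i-\epsilon_j}.
\end{equation}
As no $\nu_j$ is zero, $M^\mu$ is cuspidal and simple.

For the rest of this section $M$ is any simple cuspidal $U(\frg)$-module. We fix a weight vector $v\neq0$ of weight $\mu$ and take $\Lambda_m=R_mv$. Let $\fra\subset U(\frg)$ be the annihilator of $v$, and let $\gr\fra$ be its ideal of symbols in the polynomial ring $S=\gr U(\frg)$. Let $\Xi$ be the set of linear forms $\xi:\frg\to\overline J$ which are zeros of $\gr\fra$ and satisfy $|\xi(x)|\leq1$ for $x\in\frg_0$.

\begin{lemma}\label{growth}
(i) For each $y\in\frg\setminus\frt$ there is a $\xi\in\Xi$ with $\xi(y)\neq0$.

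(ii) There is an $m_0$ such that for all $m\geq m_0$, $y\in\frg$, $\xi\in\Xi$ and $k\geq 1$,
$$\|y^kv\|_m\geq|p^{-m}\xi(y)|^k.$$
\end{lemma}

\begin{proof}
(i) Let $cx_\alpha\neq0$ be a root component of $y$. All roots have the same length. So $k\alpha$ is not a sum of fewer than $k$ roots, and it is a sum of $k$ roots only as $\alpha+\cdots+\alpha$. Thus the component of $y^kv$ of weight $\mu+k\alpha$ is $c^kx_\alpha^kv\neq0$, whereas that of $uv$ is zero if $\deg u<k$. Hence no power of $y$ lies in $\gr\fra$. By the Nullstellensatz $\gr\fra$ has a zero $\xi$ with $\xi(y)\neq0$. The ideal is homogeneous, so a non-zero multiple of $\xi$ lies in $\Xi$.

(ii) Let $S_0\subset S$ be the $O_J$-algebra generated by $\frg_0$. Choose finitely many $f_i\in\fra$, of degrees $d_i$, whose symbols generate the ideal $S_0\cap\gr\fra$ of $S_0$. Since these symbols are integral, there is an $m_0$ with $p^{md_i}f_i\in R_m$ for all $i$ and all $m\geq m_0$.

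Suppose that $y^kv\in c\Lambda_m$ with $c\in J^\times$. Write $y^kv=cuv$ with $u\in R_m$ of least possible degree $j$. If $j>k$, then the symbol of $u$ lies in $p^{mj}(S_0\cap\gr\fra)$. It is therefore the symbol of a sum $\sum_i b_i\,p^{md_i}f_i\in R_m\cap\fra$ with $b_i\in R_m$ and $\deg b_i\leq j-d_i$. Subtracting this sum from $u$ lowers the degree, a contradiction.

So $j\leq k$. The degree $k$ part of $u$ lies in $p^{mk}S_0$, and that of $y^k-cu$ lies in $\gr\fra$. Evaluation at $\xi$ gives $|\xi(y)|^k\leq|c|\,|p|^{mk}$.
\end{proof}

In particular $\|\cdot\|_m\neq0$ for $m\geq m_0$. Its kernel is a submodule, so it is a norm. The lattice $\Lambda_m$ is spanned by weight vectors. Hence $\hM_m$ is the completed orthogonal sum of the $M_\nu$, where $\nu$ runs through the bounded set $\mu+Q$.

\begin{lemma}\label{weights}
Let a Banach space $B$ be the completed orthogonal sum of closed subspaces $B_\nu$, indexed by a bounded subset of $J^{n+1}$, and let $\frt$ act on $B_\nu$ through $\nu$. Then a closed $\frt$-stable subspace of $B$ contains all components of its elements.
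\end{lemma}

\begin{proof}
Choose a compact ball containing the indices. An element of $U(\frt)$ is a polynomial on $J^{n+1}$, and its operator norm is at most its supremum on this ball. By the $p$-adic Weierstrass theorem \cite{Ka}, applied in each coordinate, the characteristic function of a small ball around $\nu$ is a uniform limit of polynomials there. So the subspace is stable under the projection to the weights in the small ball. As the ball shrinks, these projections converge pointwise to the projection onto $B_\nu$.
\end{proof}

\begin{lemma}\label{simple}
For $m\geq m_0$ the $\hU_m$-module $\hM_m$ is simple.
\end{lemma}

\begin{proof}
Let $0\neq z\in\hM_m$. By Lemma \ref{weights} the closure of $U(\frg)z$ meets $M\setminus\{0\}$, so it contains $v$. Choose $u\in U(\frg)$ with $\|uz-v\|_m\leq|p|$. The surjection $R_m\to\Lambda_m$ stays surjective after $p$-adic completion. Hence $uz=(1+pb)v$ with $b\in\hU_m$ of norm at most $1$. As $1+pb$ is invertible, $\hU_mz$ contains $\hU_mv=\hM_m$.
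\end{proof}

\begin{prop}\label{key}
Let $\Omega\subset\frg_0$ be compact and disjoint from $\frt$, and let $a\in J$. If $m$ is large, then $y-a$ is injective on $\hM_m$ for all $y\in\Omega$.
\end{prop}

\begin{proof}
By Lemma \ref{growth} (i) and compactness there is an $\varepsilon>0$ such that every $y\in\Omega$ satisfies $|\xi(y)|\geq\varepsilon$ for some $\xi\in\Xi$. Suppose that $m\geq m_0$ and $yz=az$ with $y\in\Omega$ and $0\neq z\in\hM_m$. By Lemma \ref{simple} we have $v=uz$ for some $u\in\hU_m$. Then $y^kv=\big((\ad(y)+a)^ku\big)z$. Since $\ad(y)$ has norm at most $1$, Lemma \ref{growth} (ii) gives
$$(\varepsilon|p|^{-m})^k\leq\|y^kv\|_m\leq\max(1,|a|)^k\,\|u\|_m\|z\|_m\qquad\text{for all }k\geq1.$$
Thus $\varepsilon|p|^{-m}\leq\max(1,|a|)$, which bounds $m$.
\end{proof}

\section{The functor $\cF^G_\kappa$}

We recall how a triple $(M,Z,V)$ gives an object of $\cM$ in \cite[\S\S3--4]{O1}. For the weights $\nu$ with all $|\nu_i|\leq\kappa$ one fixes locally analytic characters $\chi_\nu:T_0\to J^\times$ with derivative $\nu$, such that $\chi_{\nu+\lambda}=\chi_\nu\cdot\lambda$ for every algebraic character $\lambda\in\bbZ^{n+1}$. Letting $T_0$ act on $M_\nu$ by $\chi_\nu$ defines an exact functor $\cW_\kappa\to\cM$.

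The module $M(Z)$ is the twist of $M$ by the homogeneous vector bundle on $\mathbb P^n$ with fibre $Z$. Its $\frg$-action is written out in loc.\ cit.\ for $M=M^\mu$. For Theorem A we need only what the definition of $\cF^G_\kappa$ presupposes: $M(Z)$ is again a weight module, functorial in $M$ and $Z$, with underlying space $M\otimes Z$.

If $V$ is finite-dimensional, then $M(Z)\otimes V'\in\cM$, with $\frg$ acting trivially on $V'$. For general $V$, the realization by compactly supported $V$-valued functions in \cite[\S4]{O1} makes $\cF^G_\kappa(M,Z,V)$ the inductive limit over the finite-dimensional subrepresentations of $V$. Smooth representations of $T_0$ are semisimple. So $V=\bigoplus_jV_j$ with $\dim V_j<\infty$, and
\begin{equation}\label{sum}
\cF^G_\kappa(M,Z,V)=\bigoplus_j\cF(M(Z)\otimes V_j').
\end{equation}

\begin{prop}\label{functor}
The contravariant functor $\cF$ is exact on $\cM$. As a $G_0$-representation, each $\cF(M)$ is a countable direct sum of admissible representations.
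\end{prop}

\begin{proof}
The Hom functor $I$ is left exact. Let $E\subset M$ be a subobject and $\phi\in I(E)$. By Lemma \ref{union} we have $\phi=\phi_\ell$ with $\ell\in X_m(E)'$ and $m$ large. By Lemma \ref{exact}, $X_m(E)$ is a closed subspace of $X_m(M)$. So $\ell$ extends by the Hahn--Banach theorem, and $I(M)\to I(E)$ is surjective. Thus $I$ is exact. Its values are admissible, so the maps are strict. Hence $\cF(M)=\bigoplus_{g\in G/G_0}gI(M)$ is exact in $M$ as well.

Viewing $gI(M)$ as a space of maps to functions on $gG_0$, we obtain
\begin{equation}\label{Fhom}
\cF(M)=\Hom_{\frg,T_0}\big(M,C_c^{an}(G,J)\big)=\bigoplus_{C\in G_0\backslash G/G_0}\Hom_{\frg,T_0}\big(M,C^{an}(C,J)\big).
\end{equation}
There are countably many double cosets $C$, and each is a finite union of cosets $G_0g$. So each summand is a closed subrepresentation of a finite power of $C^{an}(G_0,J)$, and is admissible.
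\end{proof}

\begin{proof}[Proof of Theorem A]
The module $M(Z)\otimes V'$ is covariant and exact in $M$ and $Z$, and contravariant in $V$. With Proposition \ref{functor} and \eqref{sum} this gives (i) and the exactness in $M$ and $Z$. Exactness in $V$ holds because exact sequences of smooth $T_0$-representations split. If $V$ is admissible, the sum \eqref{sum} is countable. Then $\cF^G_\kappa(M,Z,V)$ is a countable direct sum of admissible $G_0$-representations, which gives (iii).
\end{proof}

\section{Irreducibility}

\begin{thm}\label{irred}
Let $M$ be a simple object of $\cM$ which is cuspidal. Suppose that $w\otimes M\not\cong M$ in $\cM$ for all $w\in W\setminus\{1\}$. Then $I(M)$ is topologically irreducible.
\end{thm}

\begin{proof}
{\it Step 1: $X_m$ is semisimple.} Let $E\subset M$ be a simple $\frg$-submodule and let $\mu$ be one of its weights. For $t\in T_0$, the map sending $z\in E_{\mu+\lambda}$ to $\lambda(t)^{-1}tz$, where $\lambda\in Q$, is a $\frg$-isomorphism $E\to tE$. So $M=\sum_ttE$ is a finite direct sum of copies of $E$ as a $\frg$-module. By Lemma \ref{simple}, for large $m$ each summand $g\otimes\hM_m$ of $X_m$ is a direct sum of copies of the simple $\hU_m$-module $g\otimes\hE_m$. In particular $X_m\neq0$, and so $I(M)\neq0$.

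\smallskip
{\it Step 2: distant twists are not isomorphic.} Fix a large $k$ and consider the open subgroup $\Gamma=WT_0H_k$ of $G_0$. For $m\geq k$ write $X_m=A_m\oplus B_m$, where $A_m$ collects the summands with $g\in\Gamma$ and $B_m$ the others. We claim that $A_m$ and $B_m$ have no simple constituent in common if $m$ is large enough.

Otherwise, since $\Gamma$ is a group, $\hE_m\cong g\otimes\hE_m$ for some $g\notin\Gamma$. Let $h=\diag(0,1,\ldots,n)\in\frt$. It has the eigenvalue $\mu(h)$ on $\hE_m$, hence so does $\Ad(g^{-1})h$. But the set
$$\Omega=\{\Ad(g^{-1})h : g\in G_0\setminus\Gamma\}$$
is compact, and it is disjoint from $\frt$ because $h$ is regular. For large $m$ this contradicts Proposition \ref{key}.

\smallskip
{\it Step 3: conclusion.} Let $\Pi\subsetneq I(M)$ be a closed subrepresentation and let $Y\subset X(M)$ be its annihilator. Let $Y_m$ be the closure of $q_m(Y)$ in $X_m$. It is stable under $G_0$, hence under $\frg$ and $\hU_m$. By the Hahn--Banach theorem $Y$ pairs non-trivially with $I(M)$. So $Y_k\neq0$ for all large $k$, by Lemma \ref{union}.

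Fix such a $k$ and choose $m$ as in Step 2. Then $Y_m=(Y_m\cap A_m)\oplus(Y_m\cap B_m)$. The map $X_m\to X_k$ sends $A_m$ into $A_k$, $B_m$ into $B_k$, and $Y_m$ onto a dense subspace of $Y_k$. If $Y_k\cap A_k$ were zero, we would therefore have $Y_k\subset B_k$. This is impossible, because $Y_k$ is non-zero and $G_0$ permutes the summands of $X_k$ transitively.

So $Y_k$ meets $A_k=\bigoplus_{w\in W}w\otimes\hM_k$ non-trivially. By Lemma \ref{weights} it meets $\bigoplus_w w\otimes M$ in a non-zero $(\frg,T_0)$-submodule. The $w\otimes M$ are simple and pairwise non-isomorphic, so $Y_k$ contains one of them. Being closed and $G_0$-stable, $Y_k$ equals $X_k$.

Finally, any $\phi\in\Pi$ has the form $\phi_\ell$ with $\ell\in X_k'$ and $k$ large. Then $\ell$ vanishes on $Y_k=X_k$. Hence $\Pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first statement is Theorem \ref{irred} together with \eqref{dual}. If $Z$ is a character, the associated line bundle is $\mathcal O(i)\otimes\det^j$ for some $i,j\in\bbZ$. So $M^\mu(Z)\cong M^{\mu'}\otimes\det^j$ with $\mu'\in\mu+\bbZ^{n+1}$, and $M=M^\mu(Z)\otimes V'$ is cuspidal by \eqref{Mmu}. Its weight spaces are irreducible under $T_0$ and are linked by the root vectors. Hence $M$ is simple in $\cM$. Its weights lie in $\mu+\bbZ^{n+1}$, while those of $w\otimes M$ lie in $w(\mu)+\bbZ^{n+1}$. These sets are disjoint for $w\neq1$, so Theorem \ref{irred} applies.
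\end{proof}

\section{Cuspidality}

We begin with the vanishing statement that holds.

\begin{prop}\label{dense}
Let $M\in\cM$ be cuspidal and let $x\in\frg$ be non-zero and nilpotent. Then $x\cF(M)$ is dense in $\cF(M)$.
\end{prop}

\begin{proof}
Since $\cF(M)=\bigoplus_ggI(M)$ and $x$ is arbitrary, it suffices to treat $I(M)$. Apply Proposition \ref{key} to the composition factors of the $\frg$-module $M$, with $a=0$ and with $\Omega$ the set of nilpotent matrices in $\frg_0\setminus p\frg_0$. With Lemma \ref{exact} it shows that, for large $m$, all non-zero nilpotent elements of $\frg$ are injective on $\hM_m$. So $x$ is injective on $X_m$.

Consider a continuous linear form on $I(M)$ which kills $xI(M)$, and represent it by $\zeta\in X(M)$. Then $\ell(xq_m(\zeta))=\langle x\zeta,\phi_\ell\rangle=0$ for all $\ell\in X_m'$. Hence $q_m(\zeta)=0$ for all large $m$, and the form is zero by Lemma \ref{union}.
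\end{proof}

Let $N$ be the unipotent radical of a proper parabolic subgroup $P$. Put $\frn={\rm Lie}\,N$, $d=\dim N$ and $N_0=N\cap G_0$.

\begin{prop}\label{counter}
The space $H_d(\frn,\cF(M^\mu))$ carries a non-zero continuous $N$-invariant linear form.
\end{prop}

\begin{proof}
After conjugation we may assume that $N$ consists of upper triangular matrices. As $\frn$ is nilpotent, the Chevalley--Eilenberg complex gives $H_d(\frn,\cF(M^\mu))=\bigwedge^d\frn\otimes\cF(M^\mu)^\frn$, and $N$ acts trivially on $\bigwedge^d\frn$. So we need such a form on $\cF(M^\mu)^\frn$.

Let $C\subset G_0$ be the set of matrices whose last row $(g_{n0},\ldots,g_{nn})$ consists of units. It is compact, open and stable under right multiplication by $T_0$. It contains the matrix $g_1$ obtained from the identity by replacing the last row with $(1,\ldots,1)$. We evaluate monomials at the last row:
$$\phi(t^\nu)(g)=\begin{cases}\chi_\nu\big(\diag(g_{n0},\ldots,g_{nn})\big)&\text{if }g\in C,\\ 0&\text{if }g\in G\setminus C.\end{cases}$$
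This map is $T_0$-equivariant. On functions of the last row, the right derivative along $E_{ij}$ is $g_{ni}\,\partial/\partial g_{nj}$. So $\phi$ is $\frg$-linear by \eqref{Mmu}, and $\phi\in I(M^\mu)\subset\cF(M^\mu)$. Left multiplication by $N_0$ preserves $G_0$ and does not change the last row. Hence $\phi$ is fixed by $N_0$ and killed by $\frn$.

For any $\psi\in\cF(M^\mu)^\frn$, viewed as in \eqref{Fhom}, the function $u\mapsto\psi(t^\mu)(ug_1)$ on $N$ has compact support. It is locally analytic with zero derivative, hence locally constant. Using the $\mathbb Q$-valued Haar measure which gives $N_0$ volume $1$, we may define
$$\theta(\psi)=\int_N\psi(t^\mu)(ug_1)\,du .$$
This form is $N$-invariant, and $\theta(\phi)=1$. It is a pointwise limit of Riemann sums on a space of compact type, so it is continuous by the Banach--Steinhaus theorem.
\end{proof}

\begin{proof}[Proof of Theorem C]
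A continuous $N$-invariant linear form vanishes on the image of $\frn$. So (i) follows from Proposition \ref{dense} and \eqref{sum}. For (ii) we use Kohlhaase's comparison theorem for unipotent groups \cite[Theorem 7.1]{Ko}, which gives
$$H_d(N,\cF(M^\mu))\cong H_d(\frn,\cF(M^\mu))_N.$$
The right-hand side is non-zero by Proposition \ref{counter}. (In \cite{O1} the comparison is quoted without the coinvariants. The proposition gives non-vanishing in that form too.)
\end{proof}

\begin{rmk}
For $L=\Qp$ and $P$ maximal, the counterexample does not need the comparison theorem. The elements supported on $NG_0$ form a direct summand $\cInd_{N_0}^NI(M^\mu)$ of the $N$-representation $\cF(M^\mu)$. By Shapiro's lemma its homology is $H_\bullet(N_0,I(M^\mu))$. Here $N_0\cong\bbZ_p^d$, say with basis $u_1,\ldots,u_d$, and $D(N_0)$ is the ring of analytic functions on the open unit polydisc with coordinates $\delta_{u_i}-1$. The Koszul complex of these coordinates is a continuously split free resolution of the trivial module. Thus $H_d(N_0,I(M^\mu))=I(M^\mu)^{N_0}$, which contains $\phi\neq0$.
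\end{rmk}

\begin{rmk}
The step of \cite{O1} that fails is Lemma 6.2 there, according to which non-zero elements of $\frn$ act surjectively on $X(M)$. The vector $\phi$ annihilates $\frn X(M^\mu)$. The proof of that lemma deduces an Ore condition in $D(G_0)$ from the local nilpotence of $\ad(x)$ for $x\in\frn$. This nilpotence holds on $U(\frg)$ but not on $D(G_0)$, since $\ad(x)^k\delta_g$ has leading term $\delta_g(\Ad(g^{-1})x-x)^k$.
\end{rmk}

\end{document}
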